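\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newcommand{\PL}{\mathrm{PL}}

\title[A Short Solution of the Simultaneous Conjugacy Problem]
{A Short Solution of the Simultaneous Conjugacy Problem in Groups of
Piecewise-Linear Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kassabov and Matucci
that the \emph{simultaneous conjugacy problem} is effectively solvable in
Thompson's group $F$ and in the groups $\PL_{S,G}(I)$. Each tuple is replaced by
a single map, the pointwise minimum of its entries and their inverses. On each
relevant subinterval, a conjugator can be chosen to send a breakpoint to a
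breakpoint, and it can be rebuilt from that one value. No roots or centralizers
are computed. For the groups $\PL_{S,G}(I)$, two of the original computational
requirements become unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$. Thompson's group $F=\PL_2(I)$ consists of the increasing
piecewise-linear homeomorphisms of $I$ which have
\begin{itemize}
\item finitely many breakpoints, each of them a dyadic rational, and
\item only integral powers of $2$ as slopes.
\end{itemize}
The \emph{$k$-simultaneous conjugacy problem} in a group asks whether two given
tuples $(x_1,\ldots,x_k)$ and $(y_1,\ldots,y_k)$ admit an element $g$ with
$gx_ig^{-1}=y_i$ for every $i$. A solution is \emph{effective} if it also finds
$g$ when there is one. Our goal is a simpler proof of the following result, which
is Theorem~A of Matucci's thesis \cite{thesis} and Theorem~1.1 of \cite{KM}.

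\medskip
\noindent\textbf{Theorem A (Kassabov--Matucci).} {\sl For every
$k\in\mathbb{N}$, the $k$-simultaneous conjugacy problem in $F$ has an effective
solution.}
\medskip

The algorithm is the same for all $k$, and it describes the set of all
conjugators. In Section~\ref{sec:general} the same proof gives the extension of
Theorem~A to the groups $\PL_{S,G}(I)$.

\subsection*{History and related works}
Guba and Sapir solved the case $k=1$ in 1997 \cite{GS1} and raised the
simultaneous problem in 1999 \cite{GS2}. Brin and Squier \cite{BS2} classified
conjugacy classes in the full piecewise-linear group, and further solutions for
$k=1$ in $F$ are due to Gill and Short \cite{GiSh} and to Belk and Matucci
\cite{BM}.

The only earlier proof of Theorem~A that we know is the one in \cite{thesis,KM}.
It first decides when two rational points lie in the same $F$-orbit, in order to
align fixed point sets. It then solves the case $k=1$ with the \emph{Stair
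Algorithm}, and computes roots, centralizers and intersections of centralizers.
Finally it treats the entries of the tuples one at a time, looking for a
conjugator inside the centralizer of the previous entries. This leads to an
equation $X^n=G_0Y^n$ between homeomorphisms, whose exponent has to be bounded.

Of these steps we keep only the Stair Algorithm. The others are replaced by two
observations. The first is that a conjugator of the tuples also conjugates
$\min_i x_i^{\pm1}$ to $\min_i y_i^{\pm1}$. These maps need not lie in $F$, but
they let us climb one stair for the whole tuple. The second is that only finitely
many starting points need to be tried, namely pairs of breakpoints of the entries
and their commutators.

Several ingredients are borrowed, and all of them are proved below. The linearity
boxes and the reconstruction of a conjugator from one value in
Lemma~\ref{lem:stair} come from \cite{thesis,KM}, as does the idea of cutting
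only at dyadic fixed points (compare the bump chains of \cite{GiSh}). Brin and
Squier exploited the triviality of commutators near a common fixed point in
\cite{BS1}. They introduced the product of slope ratios along an orbit in
\cite{BS2}, where they showed that some orbit has a non-trivial product (see also
\cite[\S2]{GiSh}). Moving a point as far as possible with one generator is a
familiar device for actions on the line \cite{De,DNR}. Lemma~\ref{lem:BS} is due
to Bieri and Strebel \cite{BiSt}.

Section~\ref{sec:tools} introduces the minimum of a tuple and cuts $I$ into
blocks. Section~\ref{sec:F} proves Theorem~A, and Section~\ref{sec:general} deals
with $\PL_{S,G}(I)$.

\section{Background and Tools}\label{sec:tools}

A \emph{PL map} is an increasing piecewise-linear homeomorphism between compact
intervals, with finitely many breakpoints. Breakpoints are always interior
points, and maps are composed from right to left. We write $D(f)$ for the fixed
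point set of $f$. A PL map is stored as the list of the vertices of its graph.
When these are rational we can compute products, inverses, pointwise minima and
fixed point sets exactly, and we can test equality.

A PL map between intervals with dyadic endpoints is \emph{Thompson-like} if its
breakpoints are dyadic and its slopes are powers of $2$. Such a map sends the
dyadic points of its domain onto those of its range. Thompson-like maps can be
composed and inverted, and they can be cut and glued at dyadic points.

\begin{lem}\label{lem:fill}
Between any two intervals with dyadic endpoints we can construct a Thompson-like
map.
\end{lem}

\begin{proof}
Cut both intervals into pieces of length $2^{-N}$, for a large $N$. Halve pieces
of the shorter interval until the numbers of pieces agree. Then map the pieces
linearly onto each other, in order.
\end{proof}

\subsection{The minimum of a tuple}
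Fix tuples $(x_1,\ldots,x_k)$ and $(y_1,\ldots,y_k)$ in $F$. Let
$A,B\subseteq I$ be intervals with dyadic endpoints, those of $A$ fixed by every
$x_i$ and those of $B$ by every $y_i$. A \emph{conjugator from $A$ to $B$} is a
Thompson-like map $g:A\to B$ such that $gx_i=y_ig$ on $A$ for all $i$. We are
looking for a conjugator from $I$ to $I$. Define
\[
x(t)=\min_{1\le i\le k}\min\{x_i(t),x_i^{-1}(t)\},\qquad
y(t)=\min_{1\le i\le k}\min\{y_i(t),y_i^{-1}(t)\}.
\]

\begin{lem}[Minimum Trick]\label{lem:min}
The function $x$ is a PL map of $I$ with rational vertices. It satisfies
$x(t)\le t$ for all $t$, and $D(x)=\bigcap_i D(x_i)$. The corresponding
statements hold for $y$. Every conjugator $g$ from $A$ to $B$ satisfies $gx=yg$
on $A$.
\end{lem}

\begin{proof}
A minimum of finitely many PL maps of $I$ is continuous, strictly increasing and
piecewise-linear, and it fixes $0$ and $1$. Its vertices are intersections of
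rational lines. If $x_i$ moves $t$, then one of $x_i(t)$ and $x_i^{-1}(t)$ is
less than $t$. This gives the inequality and the description of $D(x)$. Finally,
$gx_i^{\pm1}=y_i^{\pm1}g$, and the increasing map $g$ preserves minima.
\end{proof}

\subsection{Cutting the interval into blocks}
The boundary of $D(x)$ is finite. Cut $I$ at the dyadic points of this boundary,
and call the resulting closed intervals the \emph{blocks} of $x$. Each block is
invariant under every $x_i$. A block is \emph{trivial} if it is contained in
$D(x)$. The blocks of $y$ are defined in the same way.

\begin{lem}\label{lem:blocks}
The interior of a non-trivial block $A$ contains only finitely many points of
$D(x)$, and none of them is dyadic.
\end{lem}

\begin{proof}
Suppose that $A\cap D(x)$ contains an interval of positive length, and take a
maximal one. One of its endpoints $e$ is interior to $A$. All the $x_i$ are the
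identity on one side of $e$ and, by maximality, some $x_i$ has a breakpoint at
$e$. So $e$ is a dyadic boundary point of $D(x)$ interior to a block, which is
impossible. Hence $A\cap D(x)$ is finite. Its points interior to $A$ then lie in
the boundary of $D(x)$, so they are not dyadic.
\end{proof}

\section{The $k$-Simultaneous Conjugacy Problem in $\PL_2(I)$}\label{sec:F}

In the next two subsections $A$ is a non-trivial block of $x$ and $B$ is a
non-trivial block of $y$. All maps are restricted to these blocks.

\subsection{Making two breakpoints coincide}
Let $P\subset A$ be the finite set of all breakpoints of the maps $x_i$ and of
the commutators $[x_i,x_j]$. Define $Q\subset B$ in the same way from the $y_i$.
The points of $P$ are dyadic and interior to $A$, so by Lemma~\ref{lem:blocks}
none of them is fixed by $x$.

\begin{lem}[Matching Breakpoints]\label{lem:match}
If there is a conjugator from $A$ to $B$, then there is one which sends a point
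of $P$ to a point of $Q$.
\end{lem}

\begin{proof}
Let $g$ be a conjugator from $A$ to $B$, and let $a$ be the left endpoint of $A$.

\smallskip\noindent
\emph{Case 1: some commutator $f=[x_i,x_j]$ is not the identity on $A$.}
By the chain rule $f$ has slope $1$ at $a$. So there is a maximal interval
$[a,p]$ with $p>a$ on which $f$ is the identity, and $p$ is a breakpoint of $f$.
Then $[g(a),g(p)]$ is the corresponding maximal interval for
$gfg^{-1}=[y_i,y_j]$. Thus $p\in P$ and $g(p)\in Q$.

\smallskip\noindent
\emph{Case 2: the $x_i$ commute on $A$.}
Choose $i$ such that $f=x_i|_A$ is not the identity, and put $h=y_i|_B$. Since
$f$ commutes with all the $x_j$, every $gf^n$ with $n\in\mathbb{Z}$ is a
conjugator.

For a PL map $u$ put $J_u(t)=u'(t^+)/u'(t^-)$, which differs from $1$ exactly at
the breakpoints of $u$. Let $(c,d)$ be a component of $A\setminus D(f)$. One of
the slopes $f'(c^+)$ and $f'(d^-)$ is greater than $1$ and the other is less
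than $1$, so
\[
\prod_{t\in(c,d)}J_f(t)=\frac{f'(d^-)}{f'(c^+)}\ne1 .
\]
Hence $\prod_{t\in O}J_f(t)\neq1$ for some $\langle f\rangle$-orbit
$O\subset(c,d)$. The chain rule applied to $gf=hg$ gives
$J_g(f(t))\,J_f(t)=J_h(g(t))\,J_g(t)$. Multiply over $t\in O$. Since $f$ permutes
$O$, the factors $J_g$ cancel, and we get
\[
\prod_{t\in O}J_h(g(t))=\prod_{t\in O}J_f(t)\ne1 .
\]
So $O$ contains a breakpoint $p$ of $f$, and also a point $f^n(p)$ whose image
under $g$ is a breakpoint of $h$. The conjugator $gf^n$ sends $p\in P$ into $Q$.
\end{proof}

\subsection{Rebuilding a conjugator from one point}

\begin{lem}[Stair Algorithm for Tuples]\label{lem:stair}
Let $p\in P$ and $q\in Q$. At most one conjugator from $A$ to $B$ sends $p$ to
$q$. We can decide whether there is one and, if so, construct it.
\end{lem}

\begin{proof}
Let $a_0<\cdots<a_r$ be the fixed points of $x$ in $A$. By Lemma~\ref{lem:min} a
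conjugator maps them onto the fixed points of $y$ in $B$, so we may assume that
the latter are $b_0<\cdots<b_r$, with the same $r$. Put
\[
c_j=(a_j,b_j),\qquad R_j=[a_{j-1},a_j]\times[b_{j-1},b_j],\qquad
\Phi(s,t)=(x(s),y(t)).
\]
The map $\Phi$ preserves each rectangle $R_j$. For $z$ interior to $R_j$, both
coordinates of $\Phi^n(z)$ decrease with $n$, and their limits are fixed points.
So $\Phi^n(z)\to c_{j-1}$ as $n\to\infty$, and likewise $\Phi^{-n}(z)\to c_j$.

Let $R_j^-$ and $R_j^+$ be the closed squares of side $\varepsilon$ in $R_j$ at
the corners $c_{j-1}$ and $c_j$ respectively. Here $\varepsilon>0$ is rational,
less than all sides of all the rectangles, and so small that $\Phi$ is affine on
each $R_j^-$ and $\Phi^{-1}$ is affine on each $R_j^+$. Such an $\varepsilon$ can
be read off from $x$ and $y$.

Suppose that $g$ is a conjugator with $g(p)=q$, and let $\gamma$ be its graph.
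Then $\gamma$ passes through every $c_j$, and $\Phi(\gamma)=\gamma$ because
$gx=yg$. Since $x(p)\ne p$, the point $(p,q)$ is interior to some $R_j$. We
recover $\gamma$ in three steps.

\smallskip\noindent
\emph{Step 1: $\gamma$ is straight in each square.}
We have $\Phi(R_j^-)\subseteq R_j^-$, so $\Phi^n$ is affine on $R_j^-$ for all
$n\ge0$. For large $n$ it maps $\gamma\cap R_j^-$ into the edge of $\gamma$
starting at $c_{j-1}$. Hence $\gamma\cap R_j^-$ is a straight segment, which runs
from $c_{j-1}$ until it leaves the square. The same argument with $\Phi^{-1}$
applies to $R_j^+$.

\smallskip\noindent
\emph{Step 2: a point $z\in\gamma$ interior to $R_j$ determines
$\gamma\cap R_j$.}
Iterate until $\Phi^n(z)\in R_j^-$ and $\Phi^{-n}(z)\in R_j^+$. By Step~1 the
segments $[c_{j-1},\Phi^n(z)]$ and $[\Phi^{-n}(z),c_j]$ lie in $\gamma$. The map
$\Phi^{-2n}$ carries the first one onto the arc of $\gamma$ from $c_{j-1}$ to
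$\Phi^{-n}(z)$. Therefore
\begin{equation}\label{eq:arc}
\gamma\cap R_j=\Phi^{-2n}\bigl([c_{j-1},\Phi^n(z)]\bigr)\ \cup\
[\Phi^{-n}(z),c_j].
\end{equation}

\smallskip\noindent
\emph{Step 3: crossing a corner.}
For $0<j<r$ the point $a_j$ is not dyadic, so $\gamma$ does not bend at $c_j$.
If we know $\gamma$ in one of $R_j$ and $R_{j+1}$, we prolong its edge at $c_j$
across the adjacent square of the other rectangle. By Step~1 this segment lies in
$\gamma$. Its far end is interior to the other rectangle, so Step~2 applies
there.

\smallskip
Starting from $(p,q)$, Steps~2 and~3 determine all of $\gamma$, which proves
uniqueness. We can also run them without knowing that $g$ exists. If $(p,q)$ is
interior to no rectangle, there is no such $g$. Otherwise every step terminates,
because for \emph{any} rational $z$ interior to $R_j$ the integer $n$ exists, and
the right side of \eqref{eq:arc} is the graph of a PL map from $[a_{j-1},a_j]$ to
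$[b_{j-1},b_j]$ with rational vertices. We obtain one candidate $g:A\to B$. It
remains to check whether it is Thompson-like and satisfies $g(p)=q$ and
$gx_i=y_ig$ for all $i$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem A]
Compute $x$, $y$ and their blocks. A conjugator from $I$ to $I$ maps $D(x)$ onto
$D(y)$ and preserves the set of dyadic points, so it maps the blocks of $x$ onto
those of $y$, in order. Conversely, conjugators between corresponding blocks glue
to a conjugator in $F$. So we check that the numbers of blocks agree, and then
treat each pair $A,B$ of corresponding blocks separately.

If both are trivial, Lemma~\ref{lem:fill} provides a conjugator. If exactly one
is trivial, there is none. If neither is trivial, we apply Lemma~\ref{lem:stair}
to the finitely many pairs $(p,q)\in P\times Q$. By Lemma~\ref{lem:match}, a
conjugator from $A$ to $B$ exists if and only if one of these attempts finds one.
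\end{proof}

\begin{rem}[All Conjugators]
The proof lists the conjugators on each pair of blocks. Between trivial blocks
they are all the Thompson-like maps. In Case~1 of Lemma~\ref{lem:match} there is
at most one, since $p$ and $g(p)$ do not depend on $g$. In Case~2 they are the
maps $gf^n$, where $n\in\mathbb{Z}$ and $g$ is one of the finitely many
conjugators found by the algorithm.
\end{rem}

\section{The $k$-Simultaneous Conjugacy Problem in $\PL_{S,G}(I)$}
\label{sec:general}

Let $S$ be a subring of $\mathbb{R}$ with field of fractions $K$, and let $G$ be
a group of positive units of $S$. Call a PL map between intervals with endpoints
in $S$ \emph{admissible} if its breakpoints lie in $S$ and its slopes lie in $G$.
The admissible maps from $I$ to $I$ form the group $\PL_{S,G}(I)$. Let
$\mathcal{I}$ be the ideal of $S$ generated by the elements $\lambda-1$ with
$\lambda\in G$.

\begin{rem}[Computational Requirements]\label{rem:req}
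We assume that we can perform the field operations and compare elements in $K$,
and that we can decide whether an element of $K$ lies in $S$, in $G$, or in
$\mathcal{I}$. To write down a conjugator we also need to express a given element
of $\mathcal{I}$ as a sum $\sum(\lambda_j-1)s_j$ with $\lambda_j\in G$ and
$s_j\in S$. If the elements of $K$ are coded by finite strings, this can be done
by exhaustive search. If they are handled by oracles, we ask the oracle for
$\mathcal{I}$ to supply the sum, as in \cite[\S3]{KM}.
\end{rem}

\medskip
\noindent\textbf{Theorem A$'$.} {\sl Under these requirements, the
$k$-simultaneous conjugacy problem in $\PL_{S,G}(I)$ has an effective solution
for every $k\in\mathbb{N}$.}
\medskip

The only part of the argument that changes is Lemma~\ref{lem:fill}.

\begin{lem}[Bieri--Strebel]\label{lem:BS}
Two intervals with endpoints in $S$, of lengths $\ell,\ell'>0$, are related by an
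admissible map if and only if $\ell'-\ell\in\mathcal{I}$. In that case we can
construct such a map.
\end{lem}

\begin{proof}
If an admissible map has slopes $\lambda_j$ on pieces of lengths $s_j$, then
\[
\ell'-\ell=\sum_j(\lambda_j-1)s_j\in\mathcal{I}.
\]
Conversely, take any such expression, with $\lambda_j\in G$ and $s_j\in S$, and
discard its zero terms. Since $(\lambda-1)s=(\lambda^{-1}-1)(-\lambda s)$, we may
assume that all $\lambda_j>1$. The elements $\lambda_j^{-N}\in S$ are arbitrarily
small, so after splitting terms we may also assume that all
$|s_j|<\min\{\ell,\ell'\}$. Now
\[
\ell+\sum_{s_j>0}(\lambda_j-1)|s_j|=\ell'+\sum_{s_j<0}(\lambda_j-1)|s_j|=:m .
\]
Stretching an initial piece of length $|s_j|$ by the factor $\lambda_j$, and
translating the rest, is an admissible map which lengthens an interval by
$(\lambda_j-1)|s_j|$. By composing such maps and translations we send both
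intervals admissibly onto $[0,m]$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
In Sections~\ref{sec:tools} and~\ref{sec:F}, read ``in $S$'' for ``dyadic'',
``in $K$'' for ``rational'', and ``admissible'' for ``Thompson-like''. Admissible
maps send the points of $S$ in their domain onto those in their range. They can
be composed and inverted, and cut and glued at points of $S$. So
Lemmas~\ref{lem:min}, \ref{lem:blocks}, \ref{lem:match} and~\ref{lem:stair} hold
with the same proofs. All their computations take place in $K$. Membership in $S$
and $G$ is used to find the blocks and to test whether a candidate is admissible.
For a pair of trivial blocks we use Lemma~\ref{lem:BS}, which either constructs a
conjugator or shows that there is none.
\end{proof}

\begin{rem}[Comparison of the Requirements]
The proof in \cite[Chapter~4]{thesis} also assumes algorithms for equality in the
rings $S/q\mathcal{I}$ and for the exponential equations $a^m=bc^n$ in $G$. We
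need neither. Membership in $G$ is not listed there, although it is listed in
\cite[\S3]{KM}. Assuming it costs no generality, because any solution of the
$2$-simultaneous conjugacy problem decides it.

To see this, suppose $G\neq1$, and fix $\mu<1$ in $G$ and $0<p<s<1$ in $S$. By
Lemma~\ref{lem:BS} there are $x_1,x_2\in\PL_{S,G}(I)$, both the identity on
$[s,1]$, such that $x_1(t)=\mu t$ on $[0,p]$, and $[0,p]$ is the maximal initial
interval on which $x_2$ is the identity. It is enough to test elements
$\lambda\in S\cap(0,1)$ for membership in $G$. Put $y_i(t)=\lambda x_i(t/\lambda)$
on $[0,\lambda s]$ and $y_i(t)=t$ elsewhere. A conjugator sends $p$ to
$\lambda p$, hence $\mu^np$ to $\lambda\mu^np$ for all $n\geq0$. So its initial
slope is $\lambda$, and $\lambda\in G$. Conversely, if $\lambda\in G$, then
multiplication by $\lambda$ on $[0,s]$ extends to a conjugator by
Lemma~\ref{lem:BS}.
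\end{rem}

\begin{ex}
Let $S=\mathbb{Z}[1/n_1,\ldots,1/n_m]$ and $G=\langle n_1,\ldots,n_m\rangle$, for
integers $n_j\ge2$. Then $K=\mathbb{Q}$ and $\mathcal{I}=dS$ with
$d=\gcd(n_1-1,\ldots,n_m-1)$. Membership in $G$ amounts to solving a linear
system over $\mathbb{Z}$ for the exponents of primes. So Theorem~A$'$ applies.
\end{ex}

\begin{ex}
Let $S$ be $\mathbb{Q}$, or a real number field, or the field of real algebraic
numbers, and let $G=S\cap(0,\infty)$. Then $K=S=\mathcal{I}$, and the
requirements reduce to exact arithmetic and comparison in $S$.
\end{ex}

\end{document}
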